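\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}

\title{Higher Pythagoras numbers of $k$-regulous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\geq 1$ and $d\geq 2$. We prove that the Pythagoras number $p_{2d}(\RR^k(X))$ of the ring of $k$-regulous functions is infinite whenever $\dim X\geq 3$, which answers a question of Banecki and Kowalczyk. We then show that on a nonsingular surface this number is finite and lies between $(d-1)k+1$ and $4dk+C_d$, where $C_d$ depends only on $d$. The absolute constant $4$ cannot be replaced by one smaller than $3$, and finiteness can fail on singular surfaces.
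\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a function is a sum of even powers of functions of a given regularity. Can the number of summands be brought below a fixed bound without any loss of regularity? We answer this question for all even exponents greater than $2$ and for rational functions of class $\CC^k$ on $\R^n$. Such functions are called $k$-regulous, and they form a ring $\RR^k(\R^n)$. The question is one about the following invariant.

\begin{df}
For a commutative ring $A$, the $2d$-th Pythagoras number $p_{2d}(A)$ is the smallest $N\in\{1,2,\dots,\infty\}$ such that every sum of $2d$-th powers in $A$ is a sum of at most $N$ of them.
\end{df}

If no regularity is required, these numbers are finite. Pfister \cite{Pfister} proved that $p_2(\R(x_1,\dots,x_n))\leq 2^n$, and by a theorem of Becker \cite{Becker} a field with finite $p_2$ has finite $p_{2d}$ for all $d$. At the other extreme, $p_{2d}(\R[x_1,\dots,x_n])=\infty$ unless $n=d=1$ \cite{CDLR,KV,Kow}. For $n,d\geq2$ the ring of regular functions on $\R^n$ has infinite $p_{2d}$ as well \cite[Corollary 4.5]{Kow}.

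The rings $\RR^k(\R^n)$ lie in between. Banecki and Kowalczyk \cite{BK} showed that $p_2(\RR^0(X))\leq 2^{\dim X}$ for an affine $0$-regulous variety $X$. For $k\geq 1$ they obtained the lower bound
\begin{equation}\label{BK bound}
p_{2d}(n,2kd)\leq p_{2d}(\RR^k(\R^n)),
\end{equation}
where the left-hand side is the Pythagoras number for sums of $2d$-th powers of $n$-ary forms of degree $k$. They asked whether $p_{2d}(\RR^k(\R^n))$ is finite for $n\geq 3$, $k\geq1$ and $d\geq 2$ \cite[Remark 3.10]{BK}. Since then, Bychawski, G{\l}owacki and Kowalczyk \cite[Theorem 3.3]{BGK} proved that all the numbers $p_{2d}(\RR^0(X))$ are finite, leaving the case $k\geq 1$ open, and Kowalczyk \cite[Corollary 4.7]{Kow} used (\ref{BK bound}) to show that $p_{2d}(\RR^k(\R^2))$ tends to infinity with $k$ when $d\geq 2$.

Let $k\geq 1$ and $d\geq 2$. We prove that
$$p_{2d}(\RR^k(X))=\infty\qquad\text{if }\dim X\geq 3,$$
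whereas for every nonsingular surface $X$
$$(d-1)k+1\leq p_{2d}(\RR^k(X))\leq 4dk+C_d.$$
Together with \cite{BGK}, this decides the finiteness of $p_{2d}(\RR^k(\R^n))$ for all $n$, $k$ and all $d\geq2$, and gives the order of growth in $k$ in the plane. For prime $d$ we also prove that $p_{2d}(\RR^k(\R^2))\geq(3d-13)(k-1)$. For large $d$ and $k$ this is more than (\ref{BK bound}) can give, since $p_{2d}(2,2kd)\leq 2dk+1$ by Carath\'eodory's theorem.

Section 1 collects definitions and auxiliary facts. Section 2 treats varieties of dimension at least three, and gives a singular surface with infinite Pythagoras number. In Section 3 we characterize $k$-regulous functions on a nonsingular surface by their poles at the non-real points of exceptional curves, and deduce the upper bound. The last section contains the lower bounds for surfaces.

\section{Preliminaries}

We use the terminology of \cite{FHMM,BK}.

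\begin{df}
A function $\R^n\to\R$ is $k$-regulous if it is of class $\CC^k$ and is regular on a nonempty Zariski open set. The zero sets of such functions are the closed sets of the $k$-regulous topology. An affine $k$-regulous variety is an irreducible closed subset $X\subset\R^n$, and $\RR^k(X)$ is the ring of restrictions to $X$ of $k$-regulous functions on $\R^n$.
\end{df}

By a \emph{nonsingular surface} we mean an irreducible nonsingular real algebraic set $X\subset\R^n$ of dimension $2$. In this case $\RR^k(X)$ consists exactly of those elements of the function field $\R(X)$ which extend to $\CC^k$ functions on $X$, by \cite{KN} and \cite[Theorem A]{Ban}.

We need two known results on fields. The first follows from Pfister's bound $p_2(\R(X))\leq 4$, since $p_{2d}$ of a field is bounded in terms of $d$ and $p_2$ (\cite{Becker}, \cite[Theorem 5.17]{BP}). For the second see \cite{Becker} or \cite[Third Theorem]{Reznick}.

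\begin{thm}\label{fields}
Let $d\geq 1$.
\begin{enumerate}
\item[(a)] There is an integer $p$, depending only on $d$, such that $p_{2d}(\R(X))\leq p$ for every nonsingular surface $X$.
\item[(b)] A polynomial in $\R[T]$ which is strictly positive on $\R$ and has degree divisible by $2d$ is a sum of $2d$-th powers in $\R(T)$.
\end{enumerate}
\end{thm}

The following identity will turn approximate representations into exact ones.

\begin{lemma}\label{identity}
For every $d\geq1$ there exist $\varphi,\psi_1,\dots,\psi_q\in\R(T)$ without real poles such that $\varphi(1)=1$ and
$$1=T\varphi(T)^{2d}+(T-1)^{2d}\sum_{m=1}^q\psi_m(T)^{2d}.$$
\end{lemma}

\begin{proof}
Put $w=(T-1)^{2d}$ and let $h$ be the Taylor polynomial of degree $2d-1$ of $T^{-1/(2d)}$ at $1$. Then $Th^{2d}=1+wr$ for a polynomial $r$ with $\deg r<\deg w^{2d-1}$. For $c\geq1$ the polynomial
$$P=\frac{(1+cw)^{2d}-Th^{2d}}{w}$$
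has degree $2d(2d-1)$ and satisfies $P\geq c(1+w^{2d-1})-r$ on $\R$. Fix $c$ so large that $P>0$, and put $\varphi=h/(1+cw)$. By Theorem \ref{fields}(b) we can write $P/(1+cw)^{2d}=\sum\psi_m^{2d}$. Each $\psi_m$ is locally bounded, so it has no real pole.
\end{proof}

The next lemma is a form of the classical uniqueness of short sums of even powers of binary linear forms (cf. \cite{Reznick2}).

\begin{lemma}\label{moments}
Let $a_j,b_j,\sigma_r$ be real numbers such that
$$\sum_{j=1}^N(a_j\zeta+b_j)^{2d}=\sum_{r=0}^{d-1}\sigma_r(\zeta+r)^{2d}$$
in $\R[\zeta]$. Then each $\sigma_r$ is a sum of some of the numbers $a_j^{2d}$.
\end{lemma}

\begin{proof}
Comparing coefficients, we get $\sum_jH(a_j,b_j)=\sum_r\sigma_rH(1,r)$ for every binary form $H$ of degree $2d$. The choice $H(a,b)=\prod_{r=0}^{d-1}(b-ra)^2$ shows that for each $j$ we have $b_j=ra_j$ with some $r\in\{0,\dots,d-1\}$. The polynomials $(\zeta+r)^{2d}$ are linearly independent, and the claim follows.
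\end{proof}

Finally, we recall Steinitz's theorem (see \cite{Davis}). A family of vectors \emph{positively spans} $\R^r$ if every vector is a nonnegative linear combination of its members.

\begin{thm}\label{Steinitz}
A finite family which positively spans $\R^r$ has a subfamily of at most $2r$ vectors with the same property.
\end{thm}

\section{Sums of even powers in dimension at least three}

Throughout this section $k\geq1$ and $d\geq2$. We start with a statement about functions of class $\CC^1$.

\begin{prop}\label{C1}
Let $c_1,\dots,c_M$ be positive real numbers, linearly independent over $\Q$. Let $h_1,\dots,h_M\in\R[x,y]$ be forms of degree $M$ with $h_i(1,l)=\delta_{il}$ for $1\leq i,l\leq M$. Then the polynomial
\begin{equation}\label{example}
f=\sum_{i=1}^Mc_i\bigl(z+h_i(x,y)\bigr)^{2d}
\end{equation}
is not a sum of fewer than $M$ $2d$-th powers of $\CC^1$ functions on any neighbourhood of the origin in $\R^3$.
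\end{prop}

\begin{proof}
Suppose that $f=\sum_{j=1}^Ng_j^{2d}$ near the origin, with $g_j$ of class $\CC^1$. Put $a_j=\partial_zg_j(0)$ and $c=c_1+\dots+c_M$. Fix $l\in\{1,\dots,M\}$. For $t\neq0$ we have
$$t^{-2dM}f(t,lt,t^M\zeta)=(c-c_l)\zeta^{2d}+c_l(\zeta+1)^{2d}.$$
In particular the quotients $t^{-M}g_j(t,lt,0)$ are bounded, so along some sequence $t\to0$ they converge to real numbers $b_j$. By the mean value theorem, $t^{-M}g_j(t,lt,t^M\zeta)\to a_j\zeta+b_j$ along this sequence, for every $\zeta\in\R$. Therefore
\begin{equation}\label{limit}
\sum_{j=1}^N(a_j\zeta+b_j)^{2d}=(c-c_l)\zeta^{2d}+c_l(\zeta+1)^{2d}.
\end{equation}
Since $d\geq2$, Lemma \ref{moments} shows that $c_l$ lies in the $\Q$-linear span of $a_1^{2d},\dots,a_N^{2d}$. The numbers $a_j$ do not depend on $l$, hence $N\geq M$.
\end{proof}

This gives the main result of the section.

\begin{thm}\label{infinite}
Let $k\geq1$, $d\geq2$, and let $X$ be an affine $k$-regulous variety of dimension at least $3$. Then $p_{2d}(\RR^k(X))=\infty$.
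\end{thm}

\begin{proof}
The semialgebraic set $X\subset\R^n$ contains a smooth three-dimensional submanifold of $\R^n$. Choose affine linear functions $x,y,z$ on $\R^n$ which are local coordinates on this submanifold, centred at one of its points. Elements of $\RR^k(X)$ are of class $\CC^1$ in these coordinates. Thus, for every $M$, the function (\ref{example}) is a sum of $M$, and of no fewer, $2d$-th powers in $\RR^k(X)$.
\end{proof}

The identity (\ref{limit}) only has to be checked for $2d+1$ values of $\zeta$. Hence a surface with sufficiently many tangent sheets behaves in the same way.

\begin{thm}\label{singular}
For all $k\geq1$ and $d\geq2$ there is an affine $k$-regulous variety $X\subset\R^3$ of dimension $2$ with $p_{2d}(\RR^k(X))=\infty$.
\end{thm}

\begin{proof}
Put $P(\zeta)=\prod_{r=0}^{2d}(\zeta-r)$ and let $X$ be the $k$-regulous closure of the image of the polynomial map
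$$\R^2\ni(\zeta,y)\longmapsto\bigl(P(\zeta),\,y,\,\zeta(P(\zeta)^2+y^2)^k\bigr).$$
Then $X$ is irreducible of dimension $2$. Given $M$, define $f$ by (\ref{example}) with the same $c_i$, but with
$$h_i=\gamma_i(x^2+y^2)^k\prod_{l\neq i}\frac{(y-lx)^2}{x^2+y^2},$$
where $l$ runs over $\{1,\dots,M\}\setminus\{i\}$ and $\gamma_i\in\R$ is chosen so that $h_i(1,i)=(1+i^2)^k$. The function $h_i(x,y)$ is homogeneous of degree $2k>k$ and smooth off the origin, so it is $k$-regulous.

Suppose that $f=\sum_{j=1}^Ng_j^{2d}$ on $X$ with $g_j\in\RR^k(\R^3)$, and put $a_j=\partial_zg_j(0)$. Fix $l$ and let $\varepsilon=(1+l^2)^kt^{2k}$. For $0\leq r\leq 2d$ and small $t$, the equation $P(\zeta)=t$ has a solution $\zeta_r(t)$ which tends to $r$ as $t\to0$. The point $p_r(t)=(t,lt,\varepsilon\zeta_r(t))$ lies on $X$, and $h_i=\delta_{il}\varepsilon$ there. As before, along some sequence $t\to0$ the bounded quotients $g_j(p_0(t))/\varepsilon$ have limits $b_j$, and then $g_j(p_r(t))/\varepsilon\to a_jr+b_j$. So (\ref{limit}) holds for $\zeta=0,\dots,2d$, hence identically. Again we conclude that $N\geq M$.
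\end{proof}

\section{Sums of even powers on nonsingular surfaces}

This section is devoted to the following theorem.

\begin{thm}\label{upper}
For every $d\geq2$ there is a constant $C_d$ such that
$$p_{2d}(\RR^k(X))\leq 4dk+C_d$$
for every nonsingular surface $X$ and every $k\geq1$.
\end{thm}

We will first shorten a given representation in a finite-dimensional quotient, and then absorb the error. A scheme of this kind is used for curves in \cite[Proposition 2.1]{Kow}. In our situation the dimension of the quotient is not bounded. Instead, we bound its number of generators as a module over a polynomial ring in one variable.

\subsection{Regulous functions and exceptional curves}

We regard $X$ as the real locus of a smooth quasi-projective surface $\mathcal X$ over $\R$. Let $\pi:\mathcal Y\to\mathcal X$ be a composition of finitely many blowups at real points. The real locus $Y$ of $\mathcal Y$ is an affine real algebraic variety \cite[Theorem 3.4.4]{BCR}, and $Y\to X$ is proper. We write $\OO_Q\subset\R(X)$ for the local ring of $\mathcal Y$ at a closed point $Q$, real or not, and $\OO(Y)$ for the ring of rational functions which are regular at all real points.

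Every exceptional curve $E$ is isomorphic to $\PP^1_\R$, and distinct exceptional curves meet only at real points. We denote by $\nu_E$ the order along $E$, and we write $g\equiv h \pmod{nE}$ if $\nu_E(g-h)\geq n$.

Fix a point $s\in X$ which is blown up, and a regular system of parameters $x,y$ at $s$. Let $\partial_x,\partial_y$ be the corresponding derivations of $\R(X)$. Consider the divisors
$$F=\sum E,\qquad M=\sum m_EE,\qquad K=\sum\kappa_EE,$$
where $E$ runs over the exceptional curves above $s$, and
$$m_E=\min(\nu_E(x),\nu_E(y)),\qquad \kappa_E=\nu_E(dx\wedge dy).$$
We use the following standard facts. The fibre $F$ is a tree of curves meeting transversally. The intersection form on divisors supported on $F$ is negative definite and unimodular, and $K\cdot E+E^2=-2$. Near $F$, the divisor of $dx\wedge dy$ is $K$, and $x,y$ generate $\OO(-M)$. Finally, $M\cdot E=-1$ if $E$ is the strict transform of the first exceptional curve, and $M\cdot E=0$ otherwise. Define
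$$e_E=\kappa_E+1-m_E,\qquad \Delta=\sum e_EE=K+F-M.$$

For nonzero $g\in\R(X)$ the form $\frac{dx}{x}\wedge\frac{dg}{g}$ has at most a simple pole along $E$. Since $dx\wedge dg=\partial_yg\,dx\wedge dy$, and symmetrically for $\partial_x$, we get
\begin{equation}\label{derivative}
\nu_E(\partial g)\geq\nu_E(g)-e_E\qquad\text{for }\partial\in\{\partial_x,\partial_y\}
\end{equation}
(compare the valuation inequality of \cite{Ban}). Taking $g=y$ we see that $e_E\geq1$. The same formula shows that if $g$ is regular at a point of $F$, then near this point $\partial g$ can have poles only along $F$.

\begin{df}
For $n\geq1$, let $S_E(n)$ be the ring of all $g\in\R(X)$ such that for every non-real closed point $Q\in E$ there is $g_Q\in\OO_Q$ with $g\equiv g_Q\pmod{nE}$.
\end{df}

Note that if $g\in S_E(1)$ is regular at the real points of $E$, then $g|_E$ has no poles at all, so it is constant.

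\begin{prop}\label{criterion}
Let $k\geq 0$. A function $g\in\OO(Y)$ belongs to $\RR^k(X)$ if and only if $g\in S_E(ke_E+1)$ for every exceptional curve $E$.
\end{prop}

\begin{proof}
For necessity, we show by induction on $k$ that every rational function $g$ which is of class $\CC^k$ near $s$ lies in $S_E(ke_E+1)$ for all $E\subset F$. The continuous function $g\circ\pi-g(s)$ vanishes at the real points of $E$, so $g\equiv g(s)\pmod E$. This settles the case $k=0$.

Let $k\geq1$ and let $Q\in E$ be non-real. We may assume that $x$ generates $\OO(-M)$ at $Q$. The completion of $\OO_Q$ is $\C[[t,\zeta]]$, where $t$ is an equation of $E$. Units of this ring have roots of all orders, so we can choose $t$ with $x=t^{m_E}$. Expand
$$g=\sum_{j\geq0}c_j(\zeta)t^j,\qquad c_j\in\C((\zeta)).$$
From $dx\wedge dy=m_Et^{m_E-1}\partial_\zeta y\,dt\wedge d\zeta$ we see that $t^{e_E}$ divides $\partial_\zeta y$ in $\C[[t,\zeta]]$. Moreover $\partial_\zeta g=\partial_\zeta y\cdot\partial_yg$, and $\partial_yg\in S_E((k-1)e_E+1)$ by induction. Hence $c_j'$, and therefore $c_j$, has no pole for $j\leq ke_E$. Write $g=a/b$ with $a,b\in\OO_Q$ and $\nu_E(b)=0$, and let $t_0\in\OO_Q$ be an equation of $E$. We have shown that $a$ lies in the ideal $(b,t_0^{ke_E+1})$ of the completion. By faithful flatness it lies in the corresponding ideal of $\OO_Q$, which provides $g_Q$.

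For sufficiency, let $B_k$ be the set of rational functions which are regular at the real points of $F$ and lie in $S_E(ke_E+1)$ for all $E\subset F$. An element of $B_0$ is constant on each $E$, hence on $F$. By properness it extends continuously to $s$. It is therefore enough to prove that $\partial B_k\subset B_{k-1}$ for $k\geq1$ and $\partial\in\{\partial_x,\partial_y\}$. Indeed, all partial derivatives of order at most $k$ of an element of $B_k$ then extend continuously to $s$, so this element is of class $\CC^k$ near $s$.

Take $g\in B_k$ and put $h=\partial g$. By (\ref{derivative}), for every non-real $Q\in E$,
\begin{equation}\label{congruence}
h\equiv\partial g_Q\pmod{((k-1)e_E+1)E}.
\end{equation}
Let $D=\sum_{E\subset F}\max(0,-\nu_E(h))E$. At the real points of $F$ the function $h$ is a section of $\OO(D)$. At a non-real point $Q\in E$, (\ref{congruence}) shows that $\partial g_Q$ is a section of $\OO(D)$ which induces the same rational section of $\OO(D)|_E$ as $h$. Thus $h$ induces a global section of $\OO(D)|_E$, which is nonzero if $E$ occurs in $D$. So $D\cdot E\geq0$ for all such $E$. This gives $D^2\geq0$, whence $D=0$. Consequently $h$ is regular at the real points of $F$ and $\partial g_Q\in\OO_Q$. By (\ref{congruence}), $h\in B_{k-1}$.
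\end{proof}

The divisor $Z$ in the next lemma is Artin's fundamental cycle \cite{Artin}, constructed by Laufer's procedure \cite{Laufer}.

\begin{lemma}\label{cycle}
Let $\Gamma\subset F$ be a nonempty connected union of exceptional curves. There is a divisor $Z=\sum_{E\subset\Gamma}z_EE$, with all $z_E\geq1$, such that
$$Z\cdot E\leq0\quad\text{for }E\subset\Gamma,\qquad\text{and}\qquad-\Delta\cdot Z\leq1.$$
For every finite set $\Sigma$ of closed points of $\Gamma$, there is $\tau\in\R(X)$ which is a section of $\OO(-Z)$ near $\Gamma$ and generates $\OO(-Z)$ at the points of $\Sigma$.
\end{lemma}

\begin{proof}
Put $\chi(D)=-\frac12(D^2+K\cdot D)$. Then $\chi(D+E)=\chi(D)+1-D\cdot E$, and the reduced divisor $\Gamma$ has $\chi(\Gamma)=1$. Start with $Z=\Gamma$, and replace $Z$ by $Z+E$ as long as some $E\subset\Gamma$ has $Z\cdot E>0$. The inequality $\chi(Z)\leq1$ is preserved. By negative definiteness only finitely many divisors supported on $F$ satisfy it, so the process stops. For the final $Z$ we have $-K\cdot Z\leq2+Z^2$, and so
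$$-\Delta\cdot Z\leq2+(Z-\Gamma)\cdot Z-(F-\Gamma)\cdot Z+M\cdot Z.$$
Each of the last three terms is nonpositive. If $\Gamma\neq F$, then $(F-\Gamma)\cdot Z\geq1$ because $F$ is connected. If $\Gamma=F$, then $M\cdot Z\leq-1$. In both cases $-\Delta\cdot Z\leq1$.

By unimodularity there is a divisor $D$ supported on $F$ with $D\cdot E=0$ for $E\subset\Gamma$ and $D\cdot E=-Z\cdot E\leq0$ for the other $E\subset F$. An invertible sheaf on $\mathcal Y\times_{\mathcal X}\mathrm{Spec}\,\OO_{\mathcal X,s}$ which has nonnegative degree on every $E\subset F$ is generated by global sections \cite[Theorem 12.1]{Lipman}. This applies to $\OO(-D-Z)$ and to $\OO(-D)$. As $\R$ is infinite, the first sheaf has a section $\theta$ with no zero in $\Sigma$, and the second has a section $\theta'$ which is not identically zero on any $E\subset\Gamma$. Since $D\cdot E=0$ for these curves, $\theta'$ has no zero on $\Gamma$. Take $\tau=\theta/\theta'$.
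\end{proof}

\subsection{The upper bound}

Let $f=\sum_{i=1}^\ell f_i^{2d}$ with nonzero $f_i\in\RR^k(X)$. By Theorem \ref{fields}(a) we can also write
$$f=\sum_{l=1}^ph_l^{2d},\qquad h_l\in\R(X).$$
Choose $\pi$ so that the rational maps $f_i,h_l$ to $\PP^1$ and the map $(f_1:\dots:f_\ell)$ are defined at all real points of $\mathcal Y$. This is the usual elimination of indeterminacy on a surface, with the blowups at non-real points omitted. The functions $f_i,h_l$ are locally bounded, so they lie in $\OO(Y)$. The ideal $I=(f_1,\dots,f_\ell)\subset\OO(Y)$ is generated at each point of $Y$ by one of the $f_i$, and then $f/f_i^{2d}$ is a unit at this point. Hence
\begin{equation}\label{quotient}
g^{2d}/f\in\OO(Y)\qquad\text{for all }g\in I.
\end{equation}

For an exceptional curve $E$ put
$$v_E=\min_i\nu_E(f_i),\qquad n_E=ke_E+1-v_E.$$
The residue field of $\nu_E$ is real, so $\nu_E(f)=2dv_E$ and $\nu_E(h_l)\geq v_E$. Call $E$ \emph{active} if $n_E\geq1$. Let $Q$ be a non-real point of an active curve $E$, and let $t_Q\in\OO_Q$ be an equation of $E$. By Proposition \ref{criterion}, $f_i$ is congruent modulo $(v_E+n_E)E$ to an element of $\OO_Q$, which is necessarily divisible by $t_Q^{v_E}$. So there are $\phi_{i,Q}\in\OO_Q$ with
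\begin{equation}\label{phi}
f_i/t_Q^{v_E}\equiv\phi_{i,Q}\pmod{n_EE}.
\end{equation}
In particular, for active $E$,
\begin{equation}\label{multiplier}
S_E(n_E)\cdot f_i\subset S_E(ke_E+1).
\end{equation}

Let $\Gamma$ be a connected component of the union of the active curves. Denote by $A_\Gamma$ the ring of rational functions which are regular at the real points of $\Gamma$ and lie in $S_E(n_E)$ for all $E\subset\Gamma$.

\begin{lemma}\label{local}
There are a set $J\subset\{1,\dots,\ell\}$ with at most $4dk+1$ elements and functions $b_i\in A_\Gamma$, $i\in J$, such that
$$\sum_{i\in J}(b_if_i)^{2d}/f\equiv1\pmod{n_EE}\qquad\text{for all }E\subset\Gamma.$$
\end{lemma}

\begin{proof}
Let $F$ be the fibre containing $\Gamma$, put $V=\sum_{E\subset F}v_EE$, and take $Z$ from Lemma \ref{cycle}. We have
$$(k\Delta-V)\cdot Z=\sum_{E\subset F}(n_E-1)\,E\cdot Z\leq0.$$
Indeed, for $E\subset\Gamma$ we have $n_E\geq1$ and $E\cdot Z\leq0$, while any other curve which meets $\Gamma$ has $n_E\leq0$ and $E\cdot Z>0$. Therefore
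\begin{equation}\label{degree}
-V\cdot Z\leq-k\Delta\cdot Z\leq k.
\end{equation}

For a non-real point $Q\in E\subset\Gamma$ put $\phi_Q=\sum_i\phi_{i,Q}^{2d}$. By (\ref{phi}), $f$ induces a nonzero global section of $\OO(-2dV)|_E$, given at $Q$ by $\phi_Q$. Hence
\begin{equation}\label{zeros}
\sum_{Q\in E\text{ non-real}}\dim_\R\OO_Q/(t_Q,\phi_Q)\leq-2d\,V\cdot E.
\end{equation}
Let $\Sigma$ be the finite set of non-real points $Q\in\Gamma$ at which $\phi_Q$ is not a unit, and take $\tau$ from Lemma \ref{cycle}. Then $\tau\in A_\Gamma$, and $\tau$ acts nilpotently on the finite-dimensional space
$$R=\bigoplus_{Q\in\Sigma}\OO_Q/(t_Q^{n_E},\phi_Q),$$
where $E$ denotes the exceptional curve through $Q$. At $Q\in\Sigma$ the function $\tau$ is a unit times $t_Q^{z_E}$. So (\ref{zeros}) and (\ref{degree}) give
$$\dim_\R R/\tau R\leq\sum_{Q\in\Sigma}z_E\dim_\R\OO_Q/(t_Q,\phi_Q)\leq-2d\,V\cdot Z\leq2dk.$$
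Let $W\subset R$ be the $\R[\tau]$-submodule generated by the classes $\omega_i=(\phi_{i,Q}^{2d})_{Q\in\Sigma}$. Then
$$\dim W/\tau W=\dim\ker(\tau|_W)\leq\dim\ker(\tau|_R)=\dim R/\tau R\leq2dk.$$

The images of the $\omega_i$ span $W/\tau W$, and $\sum_i\omega_i=0$, so they span it positively. By Theorem \ref{Steinitz}, at most $4dk$ of them do. Fix a real point $P\in\Gamma$. The regular functions $f_i^{2d}/f$ are nonnegative with sum $1$, so one of them is positive at $P$. Adding its index to those already chosen, we get a set $J$ with $|J|\leq4dk+1$.

The vector $-\sum_{i\in J}\omega_i$ is, modulo $\tau W$, a nonnegative combination of the $\omega_i$ with $i\in J$. Thus $\sum_{i\in J}c_i\omega_i\in\tau W$ for some real $c_i>0$. Since $\tau$ is nilpotent, the $\omega_i$ with $i\in J$ generate the module $W$. Hence there are real polynomials $\lambda_i$ with
$$\lambda_i(0)=c_i,\qquad\sum_{i\in J}\lambda_i(\tau)\omega_i=0.$$
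This means that $\sum_{i\in J}\lambda_i(\tau)\phi_{i,Q}^{2d}\in(t_Q^{n_E},\phi_Q)$ for $Q\in\Sigma$, and the same holds trivially at the other non-real points of $\Gamma$. By (\ref{phi}) we have $f_i^{2d}/f\equiv\phi_{i,Q}^{2d}/\phi_Q\pmod{n_EE}$, and so
$$b=\sum_{i\in J}\lambda_i(\tau)f_i^{2d}/f\in A_\Gamma.$$
It follows that $b$ is constant on $\Gamma$, with value $b(P)>0$.

Let $\mathfrak a\subset A_\Gamma$ be the ideal given by $\nu_E\geq n_E$ for all $E\subset\Gamma$. In $A_\Gamma/\mathfrak a$ each of the elements $b$ and $\lambda_i(\tau)$ is a positive constant plus a nilpotent. The binomial series yields $b_i\in A_\Gamma$ with $b_i^{2d}=\lambda_i(\tau)b^{-1}$ in $A_\Gamma/\mathfrak a$. These functions have the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $N=4dk+1$. For each component $\Gamma$, list the products $b_if_i$ from Lemma \ref{local} as $b_{\Gamma,j}f_{i(\Gamma,j)}$ for $1\leq j\leq N$, adding zero coefficients if necessary.

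We first make the coefficients global. Let $b\in A_\Gamma$. We can write $b=b'/b''$ with $b',b''\in\OO(Y)$, where $b''$ is nonnegative on $Y$ and positive on $\Gamma\cap Y$. For this, take as $b''$ the sum of squares of generators of the ideal of denominators of $b$. Choose $\rho,\rho'\in\OO(Y)$ whose zero sets are, respectively, the real locus of $\Gamma$ and that of the union of the other components. With $n=\max n_E$ put
$$\widetilde b=\frac{(\rho')^{2n}b'}{(\rho')^{2n}b''+\rho^{2n}}.$$
The denominator has no zero on $Y$, so $\widetilde b\in\OO(Y)$. Modulo $n_EE$ we have $\widetilde b\equiv b$ for $E\subset\Gamma$, and $\widetilde b\equiv0$ for the other active $E$.

Now define
$$g_j=\sum_\Gamma\widetilde b_{\Gamma,j}f_{i(\Gamma,j)}\in I,\qquad u=\sum_{j=1}^Ng_j^{2d}/f.$$
By (\ref{quotient}), $u\in\OO(Y)$. We claim that for every exceptional curve $E$
\begin{equation}\label{approximate}
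g_j\in S_E(ke_E+1)\qquad\text{and}\qquad\nu_E(u-1)\geq n_E.
\end{equation}
If $E\subset\Gamma$ is active, then $g_j\equiv b_{\Gamma,j}f_{i(\Gamma,j)}\pmod{(v_E+n_E)E}$, and the claim follows from (\ref{multiplier}) and Lemma \ref{local}. If $E$ is not active, it holds because $\nu_E(g_j)\geq v_E\geq ke_E+1$ and $n_E\leq0$.

Substitute $T=u$ in Lemma \ref{identity} and multiply by $f$. The result is
$$f=\sum_{j=1}^N\bigl(\varphi(u)g_j\bigr)^{2d}+\sum_{m=1}^q\sum_{l=1}^p\bigl((u-1)\psi_m(u)h_l\bigr)^{2d}.$$
All the functions in parentheses lie in $\OO(Y)$. By (\ref{approximate}) and $\varphi(1)=1$, both $(\varphi(u)-1)g_j$ and $(u-1)\psi_m(u)h_l$ have order at least $n_E+v_E=ke_E+1$ along every $E$. So all the functions in parentheses lie in every $S_E(ke_E+1)$, and they are $k$-regulous by Proposition \ref{criterion}. The theorem follows with $C_d=pq+1$.
\end{proof}

\begin{cor}
Let $d\geq2$, $k\geq0$ and $n\geq1$. Then $p_{2d}(\RR^k(\R^n))$ is finite if and only if $k=0$ or $n\leq2$.
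\end{cor}

\begin{proof}
The case $k=0$ is \cite[Theorem 3.3]{BGK}. For $k\geq1$ use Theorems \ref{infinite} and \ref{upper}, and note that $\RR^k(\R)$ is a quotient of $\RR^k(\R^2)$.
\end{proof}

\section{Lower bounds on surfaces}

We first show that Theorem \ref{upper} gives the right order of growth.

\begin{thm}\label{lower}
Let $k\geq1$, $d\geq2$, and let $X$ be a nonsingular surface. Then
$$p_{2d}(\RR^k(X))\geq(d-1)k+1.$$
\end{thm}

\begin{proof}
Choose affine linear functions $x,y$ which are local coordinates on $X$ centred at some point. Put
$$W=\prod_{l=1}^k(y-lx),\qquad h_l=\frac{x^2W}{y-lx},$$
and consider the polynomial
$$f=c_0W^{2d}+\sum_{l=1}^k\sum_{r=1}^{d-1}c_{l,r}(W+rh_l)^{2d},$$
where the $(d-1)k+1$ positive numbers $c_0,c_{l,r}$ are linearly independent over $\Q$. Suppose that $f=\sum_{j=1}^Ng_j^{2d}$ with $g_j$ of class $\CC^k$. Then $g_j=O(\|(x,y)\|^k)$, and $g_j=O(|x|^{k+1})$ on each line $y=lx$. So the Taylor polynomial of degree $k$ of $g_j$ is $a_jW$ for some $a_j\in\R$, and
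$$\partial_yg_j=a_j\partial_yW+o(\|(x,y)\|^{k-1}).$$

Fix $l$ and put $\gamma=\partial_yW(1,l)\neq0$. Evaluate at the point $(t,lt+t^2\zeta)$ and divide by $\gamma t^{k+1}$. As $t\to0$, the functions $W$ and $h_{l'}$ give the limits $\zeta$ and $\delta_{ll'}$. As in Proposition \ref{C1}, along a suitable sequence each $g_j$ gives a limit $a_j\zeta+b_j$. Hence
$$\sum_{j=1}^N(a_j\zeta+b_j)^{2d}=\Bigl(c_0+\sum_{l'\neq l}\sum_{r=1}^{d-1}c_{l',r}\Bigr)\zeta^{2d}+\sum_{r=1}^{d-1}c_{l,r}(\zeta+r)^{2d}.$$
By Lemma \ref{moments}, applied for every $l$, the $\Q$-linear span of $a_1^{2d},\dots,a_N^{2d}$ contains all the $c_{l,r}$, and then also $c_0$. Thus $N\geq(d-1)k+1$.
\end{proof}

This argument used only differentiability. Rational functions have integral orders along curves, and this leads to a better bound when $d$ is a large prime. For a finite family of pairs $(a_j,b_j)\in\R((t))^2$ put $c_i=\sum_ja_j^{2d-i}b_j^i$, and consider the condition
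\begin{equation}\label{orders}
\ord c_i+2di^2=\begin{cases}2d-2&\text{for even }i,\\1&\text{for odd }i,\end{cases}\qquad 2\leq i\leq2d-2.
\end{equation}

\begin{lemma}\label{lattice}
Let $d\geq5$ be a prime. Some family of pairs of Laurent polynomials satisfies (\ref{orders}). Every family which satisfies (\ref{orders}) has at least $3d-13$ members with $0\leq\ord a_j<4d^2$.
\end{lemma}

\begin{proof}
The indices $i,n$ below lie in $[2,2d-2]$. Pairs with $ab=0$ do not contribute to these $c_i$, so we ignore them. Call $(\alpha,\sigma)=(\ord a,\ord b-\ord a)$ the position of the pair $(a,b)$, and put
$$\lambda_i=2d\alpha+i\sigma+2di^2=\ord(a^{2d-i}b^i)+2di^2.$$
At the position $P_n=(n^2,-4dn)$ we have $\lambda_i=2d(n-i)^2$. Note that for even $i$ the leading terms in $c_i$ cannot cancel.

For each odd $n$, take the pair $(a,b)$ of powers of $t$ with position $P_n$, together with the pair $(a,-(1+t)b)$. For each even $n$ we have $\gcd(n,2d)=2$, so $2d\alpha'+n\sigma'=2d-2$ for some integers $\alpha',\sigma'$ with $|\sigma'|<d$. Take the pair of powers of $t$ with position $P_n+(\alpha',\sigma')$. It satisfies
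$$\lambda_i=2d(n-i)^2+(i-n)\sigma'+2d-2\geq2d-2,$$
with equality for $i=n$. So our family satisfies (\ref{orders}) for even $i$. For odd $i$, the two pairs at $P_i$ contribute $t^{-2di^2}(1-(1+t)^i)$ to $c_i$, and all other pairs have $\lambda_i>1$. So (\ref{orders}) holds for odd $i$ too.

Now take any family satisfying (\ref{orders}). For each even $i$, all members have $\lambda_i\geq2d-2$, and equality holds for some member. No member gives equality for two even indices. Indeed, $\lambda_i$ is strictly convex in $i$, so these indices would be $n-1$ and $n+1$ for some $n$. Then $\sigma=-4dn$, and $\lambda_{n+1}$ would be divisible by $2d$. If equality holds for an even $i$ with $4\leq i\leq2d-4$, then $\lambda_{i\pm2}\geq\lambda_i$ gives $|\sigma+4di|\leq4d$, and hence $i^2-2i<\alpha<(i+1)^2$. This accounts for $d-3$ members.

Next, let $i$ be odd, with $i\neq d$ and $3i\not\equiv\pm1\pmod{2d}$. There are at least $d-5$ such indices. Consider a member with $\lambda_i\leq1$ and put $\delta=\sigma+4di$. From $\lambda_{i\pm1}=\lambda_i\pm\delta+2d\geq2d-2$ we get $|\delta|\leq\lambda_i+2$. Also $\lambda_i\equiv i\delta\pmod{2d}$, so $\lambda_i$ and $\delta$ have the same parity. The possible values of $(\lambda_i,|\delta|)$ are therefore
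$$(-2,0),\quad(-1,1),\quad(0,0),\quad(0,2),\quad(1,1),\quad(1,3).$$
By the choice of $i$, the congruence excludes all of them except $(0,0)$, which means that the position is $P_i$. As $\ord c_i+2di^2=1$, there must be at least two members with position $P_i$. They have $\alpha=i^2$, and they were not counted before, because all their $\lambda_n$ are divisible by $2d$. In total we have found at least $(d-3)+2(d-5)$ members.
\end{proof}

\begin{thm}\label{prime}
For every prime $d$ and every $k\geq2$,
$$p_{2d}(\RR^k(\R^2))\geq(3d-13)(k-1).$$
\end{thm}

\begin{proof}
We may assume that $d\geq5$. Let $(a_n,b_n)$ be a family of Laurent polynomials satisfying (\ref{orders}), with associated sums $c_i$. Fix an integer $L\geq4d^2$ such that all $t^La_n$ and $t^Lb_n$ are polynomials. For a large integer $m$ put $W=\prod_{l=1}^{k-1}(y-lx^m)$ and
$$f_{l,n}=x^{Ll}\Bigl(a_n(x)W+b_n(x)\frac{x^{2m}W}{y-lx^m}\Bigr),\qquad f=\sum_{l=1}^{k-1}\sum_nf_{l,n}^{2d}.$$
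The $f_{l,n}$ are polynomials. Suppose that $f=\sum_{j=1}^Ng_j^{2d}$ with $g_j\in\RR^k(\R^2)$.

Write $\widehat g(t,\eta)=t^{-m(k-1)}g(t,t^m\eta)$ and $w(\eta)=\prod_{l=1}^{k-1}(\eta-l)$. Then
\begin{equation}\label{rescaled}
\sum_j\widehat g_j^{\,2d}=\sum_{l,n}t^{2dLl}\Bigl(a_nw(\eta)+t^mb_n\frac{w(\eta)}{\eta-l}\Bigr)^{2d}.
\end{equation}
It follows that the functions
$$A_j=\frac{\widehat g_j(t,0)}{w(0)},\qquad B_{j,l}=\frac{\widehat g_j(t,l)}{t^mw'(l)}\qquad(1\leq l\leq k-1)$$
are bounded as $t\to0$. They are rational in $t$, since a regulous function on $\R^2$ is regular outside a finite set \cite{FHMM}.

The difference $\widehat g_j-A_jw$ is $O(t^m)$ at the $k$ points $\eta=0,\dots,k-1$. Its $k$-th derivative in $\eta$ is $t^m(\partial_y^kg_j)(t,t^m\eta)=O(t^m)$, uniformly for bounded $\eta$. By Taylor's formula and Lagrange interpolation, its first derivative is $O(t^m)$ as well. Thus for every $\zeta\in\R$
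$$\frac{\widehat g_j(t,l+t^m\zeta)}{t^mw'(l)}=A_j\zeta+B_{j,l}+O(t^m).$$
Substituting $\eta=l+t^m\zeta$ in (\ref{rescaled}), we get
$$\sum_j(A_j\zeta+B_{j,l})^{2d}=\sum_{l',n}t^{2dLl'}(a_n\zeta+\delta_{ll'}b_n)^{2d}+O(t^m).$$
This holds for every $\zeta$, hence coefficientwise:
$$\sum_jA_j^{2d-i}B_{j,l}^i=t^{2dLl}c_i+O(t^m)\qquad\text{for }2\leq i\leq2d-2.$$
Choose $m$ larger than the orders of all the $t^{2dLl}c_i$ which occur here. Then for each $l$ the family $(t^{-Ll}A_j,t^{-Ll}B_{j,l})$ satisfies (\ref{orders}). By Lemma \ref{lattice}, at least $3d-13$ indices $j$ have $Ll\leq\ord A_j<L(l+1)$. These $k-1$ sets of indices are disjoint, so $N\geq(3d-13)(k-1)$.
\end{proof}

\begin{remark}
Let $c$ be the infimum of the constants which can replace $4$ in Theorem \ref{upper} for all $d$ at once. Theorems \ref{upper} and \ref{prime} give $3\leq c\leq4$. We have not determined the exact value of $c$.
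\end{remark}

\begin{thebibliography}{99}

\bibitem{Artin} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966), 129--136.

\bibitem{Ban} J. Banecki, \emph{Extensions of $k$-regulous functions from two-dimensional varieties}, arXiv:2303.02481.

\bibitem{BK} J. Banecki, T. Kowalczyk, \emph{Sums of even powers of $k$-regulous functions}, Indag. Math. 34 (2023), 477--487; arXiv:2006.08584.

\bibitem{Becker} E. Becker, \emph{The real holomorphy ring and sums of $2n$-th powers}, Lecture Notes in Math. 959, Springer, 1982, 139--181.

\bibitem{BP} E. Becker, V. Powers, \emph{Sums of powers in rings and the real holomorphy ring}, J. Reine Angew. Math. 480 (1996), 71--103.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BGK} B. Bychawski, B. G{\l}owacki, T. Kowalczyk, \emph{Sums of squares on curves and surfaces}, arXiv:2606.22401.

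\bibitem{CDLR} M.-D. Choi, Z. D. Dai, T. Y. Lam, B. Reznick, \emph{The Pythagoras number of some affine algebras and local algebras}, J. Reine Angew. Math. 336 (1982), 45--82.

\bibitem{Davis} C. Davis, \emph{Theory of positive linear dependence}, Amer. J. Math. 76 (1954), 733--746.

\bibitem{FHMM} G. Fichou, J. Huisman, F. Mangolte, J.-P. Monnier, \emph{Fonctions r\'egulues}, J. Reine Angew. Math. 718 (2016), 103--151.

\bibitem{KN} J. Koll\'ar, K. Nowak, \emph{Continuous rational functions on real and $p$-adic varieties}, Math. Z. 279 (2015), 85--97.

\bibitem{Kow} T. Kowalczyk, \emph{Higher Pythagoras numbers of univariate polynomial rings and real affine curves}, arXiv:2612.03776.

\bibitem{KV} T. Kowalczyk, J. Vill, \emph{On higher Pythagoras numbers of real polynomial rings}, Indiana Univ. Math. J. 75 (2026), 1043--1075.

\bibitem{Laufer} H. Laufer, \emph{On rational singularities}, Amer. J. Math. 94 (1972), 597--608.

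\bibitem{Lipman} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem{Pfister} A. Pfister, \emph{Zur Darstellung definiter Funktionen als Summe von Quadraten}, Invent. Math. 4 (1967), 229--237.

\bibitem{Reznick2} B. Reznick, \emph{Sums of even powers of real linear forms}, Mem. Amer. Math. Soc. 96 (1992), no. 463.

\bibitem{Reznick} B. Reznick, \emph{Uniform denominators in Hilbert's seventeenth problem}, Math. Z. 220 (1995), 75--97.

\end{thebibliography}

\end{document}
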